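\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{notation}[thm]{Notation}

\newcommand{\bC}{\mathbb C}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\Ot}{\widetilde{\Omega}}
\newcommand{\snc}{\mathcal S_{nc}}
\newcommand{\ncm}{NC^{(m)}}
\newcommand{\cU}{\mathcal U}
\newcommand{\induc}{\downarrow}

\begin{document}

\begin{center}
{\bf\Large Annular non-crossing partitions with rotational symmetry,
and lattice intervals in reflection groups}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Nica and Oancea showed that the annular non-crossing partitions invariant under a half-turn form an interval of the hyperoctahedral group, and that this interval is a lattice exactly when one of the circles carries only two points. We replace the half-turn by a rotation of order $m$, and prove that for $m\geq 3$ the resulting poset $\ncm(p,q)$ is a lattice for all $p$ and $q$. More generally, we determine all the lattice intervals in the absolute order of every group $G(m,d,n)$. For odd $m$, every interval of $G(m,1,n)$ is a lattice.

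We also complete the classification of lattice intervals in finite Coxeter groups, which was known for the classical types, for involutions and for quasi-Coxeter elements. Further lattices appear in types $E_6$, $E_8$, $F_4$ and $H_4$.
\end{abstract}

\section{Introduction}

Fix integers $m\geq 2$ and $n\geq 1$. Write $[n]=\{1,\ldots,n\}$, let $\mu_m$ be the group of $m$th roots of unity, and let $e_1,\ldots,e_n$ be the standard basis of $\bC^n$. Put
\[
X:=\{ae_i \mid a\in\mu_m,\ i\in[n]\}.
\]
The permutations of $X$ which commute with multiplication by $\mu_m$ extend to unitary maps, and form the reflection group $G:=G(m,1,n)$. For $m=2$ this is the hyperoctahedral group $B_n$.

An element $\tau\in G$ permutes both $X$ and $[n]$. We speak of its {\bf orbits} on $X$ and of its {\bf cycles} on $[n]$. If $i$ lies in a cycle of length $k$, then $\tau^ke_i=ae_i$ for some $a\in\mu_m$, called the {\bf weight} of the cycle. The cycle is {\bf twisted} when $a\neq 1$.

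Let $\ell(\tau)$ be the least number of reflections of $G$ with product $\tau$. The {\bf absolute order} is given by
\begin{equation}\label{eq:order}
\sigma\leq\tau \iff \ell(\tau)=\ell(\sigma)+\ell(\sigma^{-1}\tau),
\end{equation}
and we write $[1,\gamma]=\{\tau\in G\mid\tau\leq\gamma\}$. We begin by comparing this interval with the set $\snc(X,\gamma)$ of permutations of $X$ that are non-crossing with respect to $\gamma$ (see subsection 2.3).

\begin{thm}\label{thm:interval}
If every cycle of $\gamma\in G$ is twisted, then $\snc(X,\gamma)\cap G=[1,\gamma]$.
\end{thm}

The leading example has $n=p+q$ with $p,q\geq 1$. Let $\zeta=\exp(2\pi\sqrt{-1}/m)$, and define $\gamma_{p,q}$ by
\[
e_1\mapsto\cdots\mapsto e_p\mapsto\zeta e_1,\qquad
e_{p+1}\mapsto\cdots\mapsto e_n\mapsto\zeta^{-1}e_{p+1}.
\]
It has two orbits, of sizes $mp$ and $mq$. When these are placed in opposite directions around the two circles of an annulus, multiplication by $\zeta$ becomes a rotation by $2\pi/m$. So $[1,\gamma_{p,q}]$ consists of the annular non-crossing permutations with $m$-fold rotational symmetry.

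\begin{notation}
For $\tau\in G$, let $\Ot(\tau)$ be the partition of $X$ obtained from the orbits of $\tau$ by uniting into one block all the orbits that lie over twisted cycles.
\end{notation}

\begin{defn}
We put $\ncm(\gamma):=\{\Ot(\tau)\mid\tau\in[1,\gamma]\}$, ordered by reverse refinement, and $\ncm(p,q):=\ncm(\gamma_{p,q})$.
\end{defn}

\begin{thm}\label{thm:iso}
For every $\gamma\in G$, the map $\Ot:[1,\gamma]\to\ncm(\gamma)$ is a poset isomorphism.
\end{thm}

For $m=2$ and $\gamma=\gamma_{p,q}$, these are Theorems 1.1 and 1.4 of Nica and Oancea \cite{NO}. They also proved that $NC^{(2)}(p,q)$ is a lattice if and only if $\min(p,q)=1$. Our main theorem shows that this restriction is peculiar to the half-turn.

\begin{thm}\label{thm:main}
Let $\gamma\in G$. Then $[1,\gamma]$ is a lattice if and only if $\gamma$ has at most one cycle of weight $-1$ and length at least $2$. In that case the meet in $\ncm(\gamma)$ is obtained by intersecting blocks. In particular:

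$1^o$ If $m\geq 3$, then $\ncm(p,q)$ is a lattice for all $p,q\geq 1$.

$2^o$ If $m$ is odd, then every interval of $G(m,1,n)$ is a lattice.
\end{thm}

The role of type D is played by the subgroups $W=G(m,d,n)$, where $d$ divides $m$. Put $H=\mu_{m/d}$. Then $W$ consists of the elements of $G$ whose cycle weights have product in $H$. Its own reflections define a length $\ell_W$, an order $\leq_W$ and intervals $[1,\gamma]_W$. We call an element of $G$ {\bf matched} if its cycles with weight outside $H$ can be grouped into pairs of mutually inverse weights. Matched elements belong to $W$.

\begin{thm}\label{thm:family}
Let $\gamma\in W=G(m,d,n)$.

$1^o$ The map $\Ot$ is one-to-one on $[1,\gamma]_W$ if and only if $\gamma$ is matched. It is then a poset isomorphism onto its image.

$2^o$ The interval $[1,\gamma]_W$ is a lattice if and only if all of the following hold:
\begin{itemize}
\item[(i)] $\gamma$ is matched;
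\item[(ii)] for each $a\in\mu_m\setminus H$, the list of lengths of the cycles of $\gamma$ with weight in $\{a,a^{-1}\}$ is empty, or $(k,1)$ for some $k\geq1$, or $(1,1,1,1)$;
\item[(iii)] $\gamma$ has at most one cycle of weight $-1$ and length at least $2$.
\end{itemize}
\end{thm}

Our last theorem answers the same question for all finite Coxeter groups. As recalled in subsection 7.1, it is enough to treat an irreducible group and an element which is {\bf elliptic}, meaning that it fixes no non-zero vector. An elliptic element is {\bf quasi-Coxeter} if one of its shortest reflection factorizations generates the group.

\begin{thm}\label{thm:cox}
Let $\gamma$ be an elliptic element of a finite irreducible Coxeter group $W$. Then $[1,\gamma]_W$ is a lattice if and only if one of the following holds:
\begin{itemize}
\item[(1)] $W$ has rank at most $3$;
\item[(2)] $\gamma$ is a Coxeter element, or a quasi-Coxeter element of order $30$ in $H_4$;
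\item[(3)] $W=B_n$ and $\gamma$ has at most one cycle of length at least $2$, or $W=D_4$ and $\gamma=-1$;
\item[(4)] $\gamma$ has order $3$ and $W$ is $E_6$, $F_4$ or $H_4$, or $\gamma$ has order $5$ and $W$ is $E_8$ or $H_4$;
\item[(5)] $W=F_4$ and $\gamma$ has characteristic polynomial $(x+1)^2(x^2+1)$.
\end{itemize}
\end{thm}

\begin{remark}
Earlier work on these questions falls into three frameworks.

\vspace{6pt}

{\em Framework I: finite Coxeter groups.}
Kallipoliti \cite[Section 5]{Ka} extended the lattice theorem of \cite{NO} to a classification of the lattice intervals in $B_n$ and $D_n$. The case $m=2$ of the criteria in Theorems \ref{thm:main} and \ref{thm:family} is hers. Across all types, the answer was known for quasi-Coxeter elements, by Baumeister, Holt, Neaime and Rees \cite{BHNR}, and for involutions, by Gobet \cite{Go25}. (See \cite{CPZ} for recent work on the quasi-Coxeter intervals.) Theorem \ref{thm:cox} adds the lattices (4) and (5) and the completeness of the list. Its proof uses the theorem of \cite{BHNR}.

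\vspace{6pt}

{\em Framework II: the groups $G(m,d,n)$.}
The lattice property for Coxeter elements of $G(m,m,n)$ is due to Bessis and Corran \cite{BC}. The corresponding model for $m=2$ is that of Athanasiadis and Reiner \cite{AR}. Chavli and Gobet \cite{CG} examined some central elements, among them $-1\in G(4,1,3)$.

Lewis and Wang \cite{LW} used a genus inequality to show that an element of $[1,\gamma]$ can link the cycles of $\gamma$ only in pairs of inverse weights; for $m=2$ compare \cite{GNO}. Our Lemma \ref{lem:below} and the length count in Section 3 are close to their analysis. Theorem \ref{thm:iso} follows quickly from a result of Brady and Watt \cite{BW}. So the main contribution in this framework is the lattice classification for $m\geq3$.

\vspace{6pt}

{\em Framework III: affine type A.}
Replacing the rotation by a translation of an infinite strip leads to the annular partitions of Brestensky and Reading \cite{BR}. These form a lattice, closely related to a construction of McCammond and Sulway \cite{MS}. Theorem \ref{thm:main}.1 can be regarded as a finite counterpart of that fact, but the proof does not rely on it.
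\end{remark}

\begin{remark}
Since the set of reflections is closed under conjugation, each of the lattices above defines a Garside monoid, by \cite[Theorem 0.5.2]{Be}. We do not identify the resulting groups. We also do not treat the non-real exceptional reflection groups.
\end{remark}

\begin{remark}
{\em (Organization of the paper.)} Section 2 collects background. Theorems \ref{thm:interval} and \ref{thm:iso} are proved in Sections 3 and 4. In Section 5 we reduce the lattice property to a calculation on four coordinates and deduce Theorem \ref{thm:main}. Sections 6 and 7 prove Theorems \ref{thm:family} and \ref{thm:cox}.
\end{remark}

\section{Background and notations}

\subsection{Moved spaces and the partial order}

For a linear isometry $\tau$ of a real or complex inner product space of dimension $n$, put
\[
F(\tau)=\ker(\tau-1),\qquad M(\tau)=\mathrm{im}(\tau-1)=F(\tau)^\perp .
\]
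Reflection length equals $\dim M(\tau)$ in $G(m,1,n)$ \cite{Sh} and in finite Coxeter groups \cite{Ca}. We may therefore set $\ell(\tau):=\dim M(\tau)$ for every isometry, and use (\ref{eq:order}) to order all isometries.

The following standard facts come from the inclusion $M(\sigma\tau)\subseteq M(\sigma)+M(\tau)$ and the conjugation invariance of $\ell$. If $\sigma\leq\tau$, then $M(\tau)=M(\sigma)\oplus M(\sigma^{-1}\tau)$ and $\sigma^{-1}\tau\leq\tau$. Moreover, left multiplication by $\sigma^{-1}$ maps $[\sigma,\tau]$ isomorphically onto $[1,\sigma^{-1}\tau]$. For isometries preserving the summands of an orthogonal decomposition, the order can be tested on each summand separately.

\begin{prop}[Brady and Watt \cite{BW}]\label{prop:BW}
If $\sigma,\tau\leq\gamma$, then $\sigma\leq\tau$ if and only if $M(\sigma)\subseteq M(\tau)$. In particular, an isometry below $\gamma$ is determined by its moved space.
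\end{prop}

\begin{proof}
We include the argument for ``if'', over either field. For $\phi\leq\gamma$, the space $E(\phi)=\{x\mid\phi x=\gamma x\}$ has dimension $n-\ell(\gamma)+\ell(\phi)$. It lies in the preimage of $M(\phi)$ under $\gamma-1$, which has the same dimension, so the two coincide.

Hence $E(\sigma)\subseteq E(\tau)$, and $\sigma,\tau,\gamma$ all agree on $E(\sigma)$. The maps $\sigma$ and $\tau$ also agree on $F(\tau)\subseteq F(\sigma)$. Since $E(\sigma)\cap F(\tau)\subseteq F(\gamma)$, they agree on a space of dimension at least $n-\ell(\tau)+\ell(\sigma)$. Thus $\ell(\sigma^{-1}\tau)\leq\ell(\tau)-\ell(\sigma)$.
\end{proof}

\subsection{Covers in $G(m,1,n)$}

The space $F(\tau)$ has one basis vector for each untwisted cycle, supported exactly on that cycle. Hence
\begin{equation}\label{eq:length}
\ell(\tau)=n-(\mbox{number of untwisted cycles of }\tau).
\end{equation}
There are two kinds of reflections. A {\bf diagonal} reflection multiplies one $e_i$ by some $a\neq1$. For non-proportional $x,y\in X$, the {\bf exchange} $((x,y))$ swaps $ax$ and $ay$ for all $a\in\mu_m$. Its moved space is $\bC(x-y)$.

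Multiplication by a diagonal reflection changes the weight of one cycle. Multiplication by an exchange splits one cycle or merges two, and the weight of the long cycle is the product of the weights of the short ones. So by (\ref{eq:length}), when $\tau$ covers $\sigma$, one passes from $\tau$ to $\sigma$ by one of these moves:
\begin{itemize}
\item[(a)] a cycle of weight $a\neq1$ becomes untwisted, and $\sigma^{-1}\tau$ is a diagonal reflection with eigenvalue $a$;
\item[(b)] a cycle of weight $a$ splits into cycles of weights $a$ and $1$, and $\sigma^{-1}\tau$ is an exchange;
\item[(c)] two twisted cycles of inverse weights merge into an untwisted cycle, and $\sigma^{-1}\tau$ is an exchange.
\end{itemize}

\begin{lemma}\label{lem:below}
Let $\sigma\leq\tau$ in $G$.

$1^o$ Each twisted cycle of $\sigma$ lies in a cycle of $\tau$ of the same weight, and distinct ones lie in distinct cycles of $\tau$.

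$2^o$ For $a\in\mu_m$, the union of the cycles of $\tau$ with weight in $\{a,a^{-1}\}$ is a union of cycles of $\sigma$.

$3^o$ If the numbers of twisted cycles of $\sigma$ and $\tau$ differ by at most one, then each cycle of $\tau$ is a union of cycles of $\sigma$.
\end{lemma}

\begin{proof}
Descend from $\tau$ to $\sigma$ through covers. Each move preserves $1^o$. Only (c) merges cycles, and by $1^o$ it does so inside one of the unions in $2^o$. Finally, no move raises the number of twisted cycles and (c) lowers it by two, so (c) cannot occur in the situation of $3^o$.
\end{proof}

\subsection{Non-crossing permutations}

Let $\tau,\gamma$ be permutations of a finite set $S$. Write $\#(\tau)$ for the number of orbits of $\tau$, and $\#(\tau,\gamma)$ for that of the group $\langle\tau,\gamma\rangle$. The {\bf genus} $g$ of the pair, defined by
\begin{equation}\label{eq:genus}
2g=|S|+2\,\#(\tau,\gamma)-\#(\tau)-\#(\tau^{-1}\gamma)-\#(\gamma),
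\end{equation}
is a non-negative integer \cite[Section 1.5]{LZ}. As in \cite{NO}, $\snc(S,\gamma)$ is the set of those $\tau$ for which $g=0$. The translation into drawings in an annulus is explained in \cite[Section 2.5]{NO}.

\subsection{Two tests for the lattice property}

Let $P$ be a finite poset with least element $\hat0$ and greatest element $\hat1$.
\begin{itemize}
\item[(L1)] If any two elements covering a common element have a join, then $P$ is a lattice \cite[Lemma 2.1]{BEZ}. The dual statement holds too.
\item[(L2)] Suppose that $P\setminus\{\hat0,\hat1\}$ is divided into pieces, with elements of different pieces incomparable. Then $P$ is a lattice if and only if each piece becomes a lattice when $\hat0$ and $\hat1$ are adjoined. Indeed, elements of different pieces have meet $\hat0$ and join $\hat1$.
\end{itemize}

\section{$\snc(X,\gamma)\cap G$, and proof of Theorem \ref{thm:interval}}

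In this section all cycles of $\gamma$ are twisted. Fix $\tau\in G$, let $g$ be the genus of $(\tau,\gamma)$ on $X$, and put
\[
\delta=\ell(\tau)+\ell(\tau^{-1}\gamma)-\ell(\gamma).
\]
We must show that $g=0$ exactly when $\delta=0$. Each of $g$ and $\delta$ is the sum of the corresponding non-negative quantities over the orbits of $\langle\tau,\gamma\rangle$ on $[n]$. So we assume that this group is transitive on $[n]$.

\begin{notation}
Let $\bar g$ be the genus of $(\tau,\gamma)$ on $[n]$. The group $\mu_m$ permutes transitively the orbits of $\langle\tau,\gamma\rangle$ on $X$; let $\mu_h$ be their common stabilizer.

List the weights of all the twisted cycles of $\tau$, $\tau^{-1}\gamma$ and $\gamma^{-1}$ as $a_1,\ldots,a_b$, with orders $o_1\leq\cdots\leq o_b$. By the definition of weights, each $a_j$ lies in $\mu_h$. The product of all the weights of an element defines a homomorphism $G\to\mu_m$, so $a_1\cdots a_b=1$. As $\gamma$ has a twisted cycle, it follows that $b\geq2$.
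\end{notation}

\begin{lemma}
We have
\begin{equation}\label{eq:RH}
\delta=2\bar g+b-2,\qquad
\frac{2g}{m}=2\bar g+b-2+\frac2h-\sum_{j=1}^b\frac1{o_j}.
\end{equation}
\end{lemma}

\begin{proof}
Let $u$ be the total number of untwisted cycles of $\tau$ and $\tau^{-1}\gamma$. Equations (\ref{eq:length}) and (\ref{eq:genus}) give $\delta=n-u$ and $2\bar g=n+2-u-b$. Over a cycle whose weight has order $o$ there are $m/o$ orbits. So (\ref{eq:genus}), applied on $X$, gives $2g=mn+2m/h-mu-\sum_j m/o_j$.
\end{proof}

\begin{prop}\label{prop:genus}
We have $g=0$ if and only if $\delta=0$.
\end{prop}

\begin{proof}
``$\Leftarrow$'' If $\delta=0$, then $\bar g=0$ and $b=2$. Since $o_1,o_2\leq h$, Equation (\ref{eq:RH}) gives $g\leq0$, hence $g=0$.

``$\Rightarrow$'' If $g=0$, then $2\bar g+b-2<\sum_j1/o_j\leq b/2$. Hence $\bar g=0$ and $b\leq3$. Suppose that $b=3$. Then $1/o_1+1/o_2+1/o_3>1$, so $o_1=2$ and $o_2\leq3$. If $o_2=2$, then $a_1=a_2=-1$ and $a_3=1$, which is excluded. If $o_2=3$, then $o_3=6$ and the sum equals $1$, which is also excluded. Thus $b=2$ and $\delta=0$.
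\end{proof}

Proposition \ref{prop:genus} completes the proof of Theorem \ref{thm:interval}.

\section{The map $\Ot$, and proof of Theorem \ref{thm:iso}}

\begin{lemma}\label{lem:blocks}
Let $\tau\in G$. Two points $x,y\in X$ share a block of $\Ot(\tau)$ if and only if $x-y\in M(\tau)$. Such differences span $M(\tau)$.
\end{lemma}

\begin{proof}
The orthogonal projection onto $F(\tau)$ has kernel $M(\tau)$, and sends $x$ to the average of its orbit. Over a twisted cycle the orbit is invariant under a scalar $a\neq1$, so its average is $0$. Over an untwisted cycle the orbit consists of multiples of distinct basis vectors, so its average is non-zero and determines the orbit. This proves the first assertion. The second holds because the vectors $\tau x-x$, for $x\in X$, span $M(\tau)$.
\end{proof}

By the lemma, $\Ot(\sigma)\leq\Ot(\tau)$ is equivalent to $M(\sigma)\subseteq M(\tau)$. Together with Proposition \ref{prop:BW}, this proves Theorem \ref{thm:iso}.

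\section{Joins of reflections, and proof of Theorem \ref{thm:main}}

\subsection{Induced permutations}

We adapt the induced permutations of \cite{NO}. In type B, their monotonicity was used by Kallipoliti \cite[Section 2]{Ka}.

\begin{defn}
For $I\subseteq[n]$, let $\bC^I$ be the span of the $e_i$ with $i\in I$. For $\tau\in G$, let $\tau\induc I\in G$ act on $X\cap\bC^I$ as the first return map of $\tau$, and fix the rest of $X$. Its cycles inside $I$ are the non-empty sets $C\cap I$ with $C$ a cycle of $\tau$, and $C\cap I$ has the same weight as $C$.
\end{defn}

\begin{lemma}\label{lem:induce}
We have $\tau\induc I\leq\tau$ and $M(\tau\induc I)=M(\tau)\cap\bC^I$. Consequently, if $\sigma\leq\tau$ and $M(\sigma)\subseteq\bC^I$, then $\sigma\leq\tau\induc I$.
\end{lemma}

\begin{proof}
For the inequality it suffices to remove one index $i$ at a time. Let $\tau'=\tau\induc([n]\setminus\{i\})$. If $\tau e_i=e_i$, then $\tau'=\tau$. Otherwise $\tau=t\tau'$, where $t$ is a diagonal reflection or the exchange $((e_i,\tau e_i))$. In that case $\tau'$ has one more untwisted cycle than $\tau$, so $\tau$ covers $\tau'$.

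It follows that $M(\tau\induc I)\subseteq M(\tau)\cap\bC^I$. Both spaces have dimension $|I|$ minus the number of untwisted cycles of $\tau$ meeting $I$, so they are equal. The last assertion follows from Proposition \ref{prop:BW}.
\end{proof}

\subsection{A calculation on four coordinates}

We call $\gamma\in G$ {\bf obstructed} if it has two cycles of weight $-1$ and length at least $2$. The {\bf support} of a reflection is the set of indices $i$ for which it moves $e_i$.

\begin{notation}\label{not:phi}
Suppose that $x_1,x_2,y_1,y_2\in X$ lie over four distinct indices. For $a\in\mu_m$, define $\phi_a\in G$ by
\[
x_1\mapsto ay_1\mapsto x_2\mapsto ay_2\mapsto x_1,
\]
with the other coordinates fixed. It has length $3$.
\end{notation}

\begin{prop}\label{prop:join}
If two reflections $s,t\leq\gamma$ have no join in $[1,\gamma]$, then $\gamma$ is obstructed.
\end{prop}

\begin{proof}
Let $\sigma\neq\tau$ be minimal upper bounds of $s,t$ in $[1,\gamma]$. Let $I$ be the union of the supports of $s$ and $t$, and put $\gamma'=\gamma\induc I$. By Lemma \ref{lem:induce}, $\sigma\induc I$ is again an upper bound of $s,t$. So $\sigma=\sigma\induc I\leq\gamma'$, and likewise $\tau\leq\gamma'$.

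Since $\sigma$ and $\tau$ are incomparable, neither equals $\gamma'$. Neither has length $2$: by Proposition \ref{prop:BW}, an upper bound of length $2$ has moved space $M(s)\oplus M(t)$ and lies below every upper bound. Therefore
\[
3\leq\ell(\sigma),\ell(\tau)<\ell(\gamma')\leq|I|\leq4.
\]
So $\sigma$ and $\tau$ have length $3$ and are covered by $\gamma'$. Moreover $s=((x_1,x_2))$ and $t=((y_1,y_2))$ are exchanges with disjoint supports. By minimality, $st\not\leq\sigma$ and $st\not\leq\tau$.

The element $\sigma$ has exactly one untwisted cycle $C$ inside $I$. By Lemma \ref{lem:blocks}, each of the two supports is contained in $C$ or disjoint from it. If $C\neq I$, then $\sigma$ preserves both supports, and testing on each of them gives $st\leq\sigma$. Hence $C=I$, and $\sigma$ has an orbit of the form $\{x_1,x_2,ay_1,ay_2\}$. The points $x_1,x_2$ are not neighbours in this orbit, since otherwise $st\sigma$ would be an exchange and again $st\leq\sigma$. Thus $\sigma=\phi_a^{\pm1}$.

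The same reasoning applies to $\tau$. After rescaling $y_1,y_2$ by a common factor and possibly interchanging them, we have
\[
\sigma=\phi_1,\qquad\tau=\phi_a^{\pm1}
\]
for some $a\in\mu_m$. Here $a\neq1$, because $M(\sigma)\neq M(\tau)$. Write $\gamma'=\sigma u=\tau v$ with reflections $u,v$. Then $\sigma^{-1}\tau=uv^{-1}$ has length at most $2$.

\vspace{6pt}

{\em Case 1.} $\tau=\phi_a$. Then $\sigma^{-1}\tau$ multiplies $x_1,x_2$ by $a$ and $y_1,y_2$ by $a^{-1}$. Its length is $4$, so this case does not occur.

\vspace{6pt}

{\em Case 2.} $\tau=\phi_a^{-1}$. Then $\sigma^{-1}\tau$ acts by
\[
x_1\mapsto ax_2,\quad x_2\mapsto ax_1,\quad
y_1\mapsto a^{-1}y_2,\quad y_2\mapsto a^{-1}y_1.
\]
Its two cycles in $I$ have weights $a^2$ and $a^{-2}$, so the bound on its length forces $a=-1$. Now $M(u)$ lies in $M(\sigma^{-1}\tau)$, which is spanned by $x_1+x_2$ and $y_1+y_2$. Hence $u$ is $((y_1,-y_2))$ or $((x_1,-x_2))$.

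For the first choice, $\gamma'=\sigma u$ acts by
\begin{equation}\label{eq:bad}
x_1\mapsto y_1\mapsto-x_1,\qquad x_2\mapsto y_2\mapsto-x_2.
\end{equation}
For the second, it acts by $x_1\mapsto-y_2\mapsto-x_1$ and $x_2\mapsto-y_1\mapsto-x_2$. Either way $\gamma\induc I$ has two cycles of length $2$ and weight $-1$, so $\gamma$ is obstructed.
\end{proof}

The converse is the example of \cite[Remark 5.11]{NO}, which works for every even $m$.

\begin{prop}\label{prop:bad}
If $\gamma$ is obstructed, then $[1,\gamma]$ is not a lattice.
\end{prop}

\begin{proof}
Choose $I$ so that $\gamma'=\gamma\induc I$ has the form (\ref{eq:bad}). Put $\sigma=\phi_1$ and $\tau=\phi_{-1}^{-1}$. Then
\[
\gamma'=\sigma\,((y_1,-y_2))=\tau\,((x_1,-x_2)),
\]
so $\sigma$ and $\tau$ are distinct elements of length $3$ below $\gamma$. Both lie above $s=((x_1,x_2))$ and $t=((y_1,y_2))$.

A join of $s,t$ would thus have length $2$ and moved space $M(st)$. By Lemma \ref{lem:blocks} it would equal $st$. But $st\not\leq\sigma$, because $st\sigma=\sigma^{-1}$ has length $3$.
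\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

\begin{prop}\label{prop:good}
If $\gamma$ is not obstructed, then $[1,\gamma]$ is a lattice, and meets in $\ncm(\gamma)$ are obtained by intersecting blocks.
\end{prop}

\begin{proof}
Let $\sigma,\tau$ cover $\theta$ in $[1,\gamma]$. All their upper bounds lie in $[\theta,\gamma]\cong[1,\theta^{-1}\gamma]$, where $\sigma,\tau$ correspond to reflections. Since $\theta^{-1}\gamma\leq\gamma$, Lemma \ref{lem:below}.1 shows that $\theta^{-1}\gamma$ is not obstructed. So $\sigma,\tau$ have a join by Proposition \ref{prop:join}, and (L1) shows that $[1,\gamma]$ is a lattice.

Now let $\rho$ be the meet of arbitrary $\sigma,\tau\in[1,\gamma]$. Then $\Ot(\rho)$ refines both $\Ot(\sigma)$ and $\Ot(\tau)$. Conversely, suppose that $x\neq y$ share a block in both of these partitions, and let $I$ consist of the one or two indices under $x,y$. The spaces $M(\sigma\induc I)$ and $M(\tau\induc I)$ contain $x-y$ and lie in $\bC^I$, so one contains the other. By Proposition \ref{prop:BW}, one of $\sigma\induc I$, $\tau\induc I$ is then below both $\sigma$ and $\tau$, hence below $\rho$. Thus $x-y\in M(\rho)$, and $x,y$ share a block of $\Ot(\rho)$.
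\end{proof}

Propositions \ref{prop:bad} and \ref{prop:good} give Theorem \ref{thm:main}. For $1^o$, note that the weights $\zeta^{\pm1}$ differ from $-1$ when $m\geq3$. For $2^o$, note that $-1\notin\mu_m$ when $m$ is odd, and that every interval is isomorphic to some $[1,\gamma]$.

\section{The case of $G(m,d,n)$}

Let $W=G(m,d,n)$ and $H=\mu_{m/d}$. The reflections of $W$ are all the exchanges, together with the diagonal reflections with eigenvalue in $H$. The symbols $\ell$, $\leq$ and $[1,\gamma]$ still refer to $G$.

We use two results of Shi \cite[Theorem 4.4 and Proposition 5.3]{Sh}, also stated in \cite[Section 2]{LW}. Let $\tau\in W$ have $c(\tau)$ cycles, and define the weight of a set of cycles as the product of their weights. For a partition $\Pi$ of the set of cycles into parts with weights in $H$, let $v(\Pi)$ be the number of parts plus the number of parts of weight $1$. Then
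\begin{equation}\label{eq:shi}
\ell_W(\tau)=n+c(\tau)-\max_\Pi v(\Pi).
\end{equation}
Furthermore $\ell_W(\tau)\geq\ell(\tau)$, with equality if and only if $\tau$ is matched.

\begin{lemma}\label{lem:unmatched}
If $\gamma\in W$ is not matched, then $[1,\gamma]_W$ is not a lattice, and $\Ot$ is not one-to-one on it.
\end{lemma}

\begin{proof}
Take $\Pi$ attaining the maximum in (\ref{eq:shi}). Some part $B$ is neither a single cycle nor a pair of inverse weights. No non-empty proper subset of $B$ has weight $1$, since splitting it off would raise $v$ by $2$. So $B$ contains two cycles whose weights $a,b$ satisfy $a\neq1$, $b\neq1$ and $ab\neq1$. Choose indices $i$ and $j$ in these two cycles.

For $z\in\mu_m\setminus\{1\}$, let $\theta_z\in W$ multiply $e_i$ by $z$ and $e_j$ by $z^{-1}$. The product of $\theta_z$ with an exchange supported on $\{i,j\}$ is another exchange. So $\ell_W(\theta_z)=2$, and $\theta_z$ covers all $m$ of these exchanges.

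The element $\theta_z^{-1}\gamma$ has the same cycles as $\gamma$, with the weights $a,b$ replaced by $a/z,bz$. For $z=a$ or $z=b^{-1}$, one of these equals $1$, and that cycle can be split off from $B$. By (\ref{eq:shi}) we get $\ell_W(\theta_z^{-1}\gamma)\leq\ell_W(\gamma)-2$, so $\theta_z\leq_W\gamma$. Thus $\theta_a$ and $\theta_{1/b}$ are distinct elements of $[1,\gamma]_W$ which cover two common atoms. They also have the same image under $\Ot$.
\end{proof}

\begin{lemma}\label{lem:matched}
Let $\tau$ be matched. Then $\sigma\leq_W\tau$ if and only if $\sigma$ is matched and $\sigma\leq\tau$.
\end{lemma}

\begin{proof}
``$\Rightarrow$'' Equality must hold throughout in
\[
\ell(\tau)\leq\ell(\sigma)+\ell(\sigma^{-1}\tau)
\leq\ell_W(\sigma)+\ell_W(\sigma^{-1}\tau)=\ell_W(\tau)=\ell(\tau).
\]

``$\Leftarrow$'' For $a\in\mu_m\setminus H$ and $\phi\in G$, let $\kappa_a(\phi)$ be the number of cycles of weight $a$ minus the number of weight $a^{-1}$. When $a=-1$, take instead the number of cycles of weight $-1$, modulo $2$. An element is matched exactly when all the $\kappa_a$ vanish on it.

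The moves (a)--(c) show that $\kappa_a(\phi t)=\kappa_a(\phi)+\kappa_a(t)$ whenever $\phi t$ covers $\phi$. So $\kappa_a$ is additive along shortest reflection factorizations in $G$, and $\kappa_a(\tau)=\kappa_a(\sigma)+\kappa_a(\sigma^{-1}\tau)$. Hence $\sigma^{-1}\tau$ is matched too, and $\ell_W=\ell$ on all three elements.
\end{proof}

\begin{prop}\label{prop:oneclass}
Let $a\in\mu_m\setminus H$, and let $\gamma$ be matched, with all its weights in $\{a,a^{-1}\}$. Then $[1,\gamma]_W$ is a lattice if and only if the cycle lengths of $\gamma$ are $(k,1)$ or $(1,1,1,1)$.
\end{prop}

\begin{proof}
By Lemma \ref{lem:matched}, $[1,\gamma]_W$ is the subposet of matched elements of $[1,\gamma]$.

\vspace{6pt}

{\em Case 1.} $\gamma$ has two cycles, $C$ and $\{j\}$.

Matched elements $\sigma,\tau\leq\gamma$ have a join $\rho$ in $[1,\gamma]$, by Theorem \ref{thm:main}. We need a least matched element in $[\rho,\gamma]$, and may assume that $\rho$ is not matched. By Lemma \ref{lem:below}, $\rho$ then has exactly one twisted cycle, and $\{j\}$ is a cycle of $\rho$. By the same lemma, $\sigma$ and $\tau$ have no twisted cycle and fix $e_j$. They therefore lie below $\rho\induc C$, which forces $\rho=\rho\induc C\leq\gamma\induc C$.

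The element $\rho'=\rho\cdot(\gamma\induc\{j\})$ is thus matched and lies in $[\rho,\gamma]$. Any matched $\theta\in[\rho,\gamma]$ has a twisted cycle, hence two, and one of them is $\{j\}$. So $M(\theta)\supseteq M(\rho)+\bC e_j=M(\rho')$, and $\rho'\leq\theta$.

\vspace{6pt}

{\em Case 2.} The cycle lengths are $(1,1,1,1)$.

For each splitting $\{J,J'\}$ of the four indices into pairs of inverse weights, consider the subposet
\[
L_{J,J'}=[1,\gamma\induc J]_W\times[1,\gamma\induc J']_W
\]
of $[1,\gamma]_W$. It is a product of two bounded posets of rank $2$, hence a lattice.

A coatom of $[1,\gamma]_W$ arises from $\gamma$ by move (c), so it lies in some $L_{J,J'}$. By Lemma \ref{lem:below}.2, all matched elements below it lie in the same $L_{J,J'}$. An element of $L_{J,J'}\setminus\{1,\gamma\}$ determines the splitting, because it either has $J$ or $J'$ as a cycle, or equals $\gamma\induc J$ or $\gamma\induc J'$. So (L2) applies.

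\vspace{6pt}

{\em Case 3.} All other lists of lengths.

We choose a set $J$ and distinct indices $k,l\notin J$ as follows. If some cycle $C$ has length at least $2$, let $J$ consist of two of its indices. Take $k,l$ outside $C$, in cycles whose weight is inverse to that of $C$; this is possible since we are not in Case 1. If all cycles have length $1$, there are at least six of them. Then let $J$ consist of two indices of weight $a$ and one of weight $a^{-1}$, and take $k,l$ of weight $a^{-1}$.

In both situations $\gamma\induc(J\cup\{k\})$ and $\gamma\induc(J\cup\{l\})$ are matched, while $\gamma\induc J$ is not. Moreover, $\bC^J$ is spanned by the moved lines of exchanges below $\gamma\induc J$. In the first situation, if $\gamma\induc J$ acts by $x\mapsto y\mapsto bx$, use $((x,y))$ and $((y,bx))$. In the second, use the exchanges supported on pairs of inverse weights.

A meet of the two matched elements would therefore have moved space exactly $\bC^J$. By Proposition \ref{prop:BW} it would equal $\gamma\induc J$, which is not matched.
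\end{proof}

We can now deduce Theorem \ref{thm:family}. Part $1^o$ follows from Lemmas \ref{lem:unmatched} and \ref{lem:matched} and Theorem \ref{thm:iso}. In part $2^o$, condition (i) is necessary by Lemma \ref{lem:unmatched}, so assume it.

For each set $\{a,a^{-1}\}$, let $I_a$ be the union of the cycles of $\gamma$ with these weights. By Lemma \ref{lem:below}, every $\tau\in[1,\gamma]$ preserves each $I_a$, and is matched exactly when all its restrictions are. Hence $[1,\gamma]_W$ is the product of the intervals $[1,\gamma\induc I_a]_W$, and is a lattice exactly when all the factors are. For $a\in H$, every element of $[1,\gamma\induc I_a]$ is matched, and Theorem \ref{thm:main} applies. For $a\notin H$, Proposition \ref{prop:oneclass} applies. Together they give (ii) and (iii), where (iii) follows from (ii) if $-1\notin H$.

\section{The case of finite Coxeter groups}

\subsection{Known facts and first reductions}

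Let $W$ be a finite real reflection group of rank $n$, acting on $\mathbb R^n$. For $\tau\in W$, the space $M(\tau)$ is spanned by roots, and the reflection $s_\alpha$ in a root $\alpha$ is below $\tau$ exactly when $\alpha\in M(\tau)$ (see \cite{Ca} and \cite[Section 1]{Be}). These reflections generate a parabolic subgroup $W_\tau$, which contains $[1,\tau]_W$ and in which $\tau$ is elliptic. The interval is a product over the irreducible components of $W_\tau$. This is the reduction mentioned before Theorem \ref{thm:cox}.

Combining these facts with Proposition \ref{prop:BW}, we get for $\rho,\sigma,\tau\in[1,\gamma]_W$:
\begin{equation}\label{eq:meet}
\rho=\sigma\wedge\tau\iff
M(\rho)\mbox{ is the span of the roots in }M(\sigma)\cap M(\tau).
\end{equation}
Also, two distinct atoms have at most one common upper bound of length $2$. Hence intervals of rank at most $3$ are lattices (see \cite{Go23} for a more general result). In type A every elliptic element is a Coxeter element, and types B and D are covered by Theorem \ref{thm:family}. It remains to treat $E_6,E_7,E_8,F_4,H_4$.

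For elliptic $\gamma$, let $\cU(\gamma)$ be the set of subgroups generated by shortest reflection factorizations of $\gamma$. They are reflection subgroups of full rank, and $\gamma$ is quasi-Coxeter in each of them. We quote three results.

\vspace{6pt}

{\bf (K1)} \cite[Theorem 2.12]{BHNR}. In the simply laced types and in $F_4$, the interval below a quasi-Coxeter element is a lattice exactly when the element is a Coxeter element. In $H_4$ it is a lattice exactly when the element has order $30$.

\vspace{6pt}

{\bf (K2)} (\cite{Ca}; see also the proof of \cite[Theorem 2.12]{BHNR}.) In the simply laced types, a quasi-Coxeter element which is not a Coxeter element has a Carter diagram containing a square. It therefore lies above an elliptic element, with cycle lengths $(2,2)$, of a reflection subgroup of type $D_4$.

\vspace{6pt}

{\bf (K3)} (See \cite{DPR}.) The groups $A_k$ and $I_2(5)$ have no proper reflection subgroups of full rank. The full rank subgroups of $B_k$ (respectively $D_k$) are products of groups of types B and D (respectively D) on disjoint sets of coordinates. In the exceptional groups, the proper full rank subgroups have the following Coxeter types.
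\begin{center}
\begin{tabular}{c|l}
$E_6$ & $A_5+A_1$, \ $3A_2$\\ \hline
$E_7$ & $A_7$, \ $D_6+A_1$, \ $A_5+A_2$, \ $2A_3+A_1$, \ $D_4+3A_1$, \ $7A_1$\\ \hline
$E_8$ & $A_8$, \ $D_8$, \ $E_7+A_1$, \ $E_6+A_2$, \ $A_7+A_1$, \ $A_5+A_2+A_1$, \ $2A_4$,\\
 & $4A_2$, \ $D_6+2A_1$, \ $D_5+A_3$, \ $2D_4$, \ $D_4+4A_1$, \ $2A_3+2A_1$, \ $8A_1$\\ \hline
$F_4$ & $2A_2$, and subgroups contained in one of type $B_4$\\ \hline
$H_3$ & $3A_1$\\ \hline
$H_4$ & $A_4$, \ $2A_2$, \ $2I_2(5)$, \ $H_3+A_1$, \ $D_4$, \ $4A_1$
\end{tabular}
\end{center}

For $F_4$ we use the roots $\pm e_i$, $\pm e_i\pm e_j$ and $\frac12(\pm1,\pm1,\pm1,\pm1)$. Each subgroup of type $B_4$ is carried to the group of signed permutations by an isometry normalizing $W$. So an elliptic element of such a subgroup can be described by its cycle lengths.

\subsection{The lattices in (4) and (5)}

\begin{lemma}\label{lem:det}
The elements in (4) and (5) of Theorem \ref{thm:cox} are not quasi-Coxeter in $W$.
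\end{lemma}

\begin{proof}
Let $\gamma=s_{\alpha_1}\cdots s_{\alpha_n}$. Telescoping gives
\[
(1-\gamma)x=\sum_i\langle x,\alpha_i^\vee\rangle\,
s_{\alpha_1}\cdots s_{\alpha_{i-1}}\alpha_i .
\]
The vectors on the right are unitriangular in the basis $(\alpha_i)$, so we obtain the classical formula $\det(1-\gamma)=\det(\langle\alpha_j,\alpha_i^\vee\rangle)$.

If the factors generate $W$, then the $\alpha_i$ and the $\alpha_i^\vee$ are bases of the root and coroot lattices (taken over $\bZ[(1+\sqrt5)/2]$ for $H_4$). Then $\det(1-\gamma)$ is, up to a unit, the Cartan determinant of $W$. This is $3$ for $E_6$, and a unit for $E_8$, $F_4$ and $H_4$.

In (5), however, $\det(1-\gamma)=8$. In (4) it is a product of $n$ numbers $1-\omega$, with $\omega$ a root of unity of prime order. These algebraic integers are not units, and for $E_6$ their product is $27$.
\end{proof}

\begin{lemma}\label{lem:parabolic}
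Let $\gamma$ be as in (4), let $\gamma=t_1\cdots t_n$ be a reflection factorization, and put $U=\langle t_1,\ldots,t_n\rangle$. Then all components of $U$ have type $A_2$, $A_4$ or $I_2(5)$. Every proper subset of the $t_i$ generates a parabolic subgroup of $W$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:det}, $U\neq W$. Elliptic elements of $A_k$ have order $k+1$, and those of $B_k$ and $D_k$ have even order. So (K3) leaves only these possibilities.
\begin{center}
\begin{tabular}{c|l|l}
$W$ & $U$ & maximal parabolic subgroups of $U$\\ \hline
$E_6$ & $3A_2$ & $2A_2+A_1$\\
$E_8$ & $2A_4$ & $A_4+A_3$, \ $A_4+A_2+A_1$\\
$F_4$ & $2A_2$ & $A_2+A_1$\\
$H_4$ & $2A_2$, \ $A_4$, \ $2I_2(5)$ & $A_2+A_1$, \ $A_3$, \ $I_2(5)+A_1$
\end{tabular}
\end{center}
A subgroup in the last column has full rank in a maximal parabolic subgroup of $W$. The maximal parabolic subgroups of $W$ that have proper full rank subgroups are $D_5$ in $E_6$; $E_7$, $D_7$, $D_5+A_2$ and $E_6+A_1$ in $E_8$; $B_3$ in $F_4$; and $H_3$ in $H_4$. By (K3), none of them has a full rank subgroup of a type listed in the relevant row. So the subgroups in the last column are parabolic in $W$.

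Every reflection subgroup of $U$ is parabolic in $U$. Hence a proper subset of the $t_i$ generates a parabolic subgroup of a group in the last column, and therefore of $W$.
\end{proof}

\begin{prop}\label{prop:prime}
In case (4), $[1,\gamma]_W$ is a lattice.
\end{prop}

\begin{proof}
For $1<\tau<\gamma$, put $U_\tau=\langle W_\tau,W_{\tau^{-1}\gamma}\rangle$. By Lemma \ref{lem:parabolic}, the factorization given by any maximal chain through $\tau$ generates $U_\tau$. So the sets $K_U=\{\tau\mid U_\tau=U\}$, for $U\in\cU(\gamma)$, are pieces as in (L2).

The set $K_U$ lies in $[1,\gamma]_U$. This interval is a lattice, being a product of intervals of rank $2$ and of non-crossing partition lattices of type $A_4$. Applying (L2) inside $U$ shows that $K_U\cup\{1,\gamma\}$ is a lattice. Applying it inside $W$ finishes the proof.
\end{proof}

\begin{prop}\label{prop:F4}
In case (5), $[1,\gamma]_W$ is a lattice.
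\end{prop}

\begin{proof}
By Lemma \ref{lem:det} and (K3), we may assume that $\gamma$ is a signed permutation which acts as $-1$ on $P=\mathrm{span}(e_1,e_2)$ and as a quarter-turn on $P^\perp$. All proper lower intervals have rank at most $3$. So, by the dual of (L1), it suffices to find a meet for any two coatoms. The coatom $s_\alpha\gamma$ has moved space $x^\perp$, where $x=(1-\gamma)^{-1}\alpha$.

\vspace{6pt}

{\em Case 1.} Both coatoms come from roots in $P\cup P^\perp$.

They lie in the product of the two rank $2$ intervals attached to $P$ and $P^\perp$. There they have a common lower bound of length $2$, which is their meet by (\ref{eq:meet}).

\vspace{6pt}

{\em Case 2.} One coatom is $\sigma=s_\alpha\gamma$ with $\alpha\notin P\cup P^\perp$.

The map $2(1-\gamma)^{-1}$ is the identity on $P$ and equals $1+\gamma$ on $P^\perp$. So $x$ is proportional to a signed permutation of $(1,1,1,0)$ or of $(1,1,2,0)$. The roots orthogonal to either vector form a system of type $A_2+A_1$. Thus $\sigma$ is a Coxeter element of that type, and every subspace of $M(\sigma)$ spanned by roots is the moved space of an element of $[1,\sigma]_W$. By (\ref{eq:meet}), $\sigma$ has a meet with every element of the interval.
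\end{proof}

\subsection{The remaining elements in type E}

\begin{lemma}\label{lem:two}
Let $\gamma$ be a Coxeter element of a subgroup $A_5+A_2$ of $W=E_7$, or of a subgroup $4A_2$ of $W=E_8$. Then $[1,\gamma]_W$ is not a lattice.
\end{lemma}

\begin{proof}
Suppose that $\sigma,\tau\in[1,\gamma]_W$ are distinct elements of order $3$, with $W_\sigma$ and $W_\tau$ of type $E_6$. If they have a meet $\rho$, then $\rho<\sigma$. By Lemma \ref{lem:parabolic} and its proof, applied in $W_\sigma$, the group $W_\rho$ lies in a group of type $2A_2+A_1$. So by (\ref{eq:meet}), $M(\sigma)\cap M(\tau)$ contains at most $14$ roots. In each case we find a pair violating this bound.

\vspace{6pt}

{\em Case 1.} $W=E_7$.

Write $\gamma=(1,2,3,4,5,6)\,c$, with $c$ in the factor $A_2$. Take $\sigma=(1,2,3)(4,5,6)\,c$ and $\tau=(2,3,4)(5,6,1)\,c$. Both are Coxeter elements of subgroups $3A_2$. By (K3), a parabolic subgroup of rank $6$ containing $3A_2$ has type $E_6$. Two subsystems $E_6$ of $E_7$ share at least $72+72-126=18$ roots.

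\vspace{6pt}

{\em Case 2.} $W=E_8$.

Here $1+\gamma+\gamma^2=0$. So each root $\alpha$ spans with $\gamma\alpha$ a $\gamma$-invariant plane of type $A_2$, and the $240$ roots are distributed among $40$ such planes. For each of these planes $L$, the isometry $\gamma_L$ acting as $\gamma$ on $L$ and trivially on $L^\perp$ belongs to $W$. The element $\gamma_L^{-1}\gamma\leq\gamma$ has order $3$ and moved space $L^\perp$. The roots in $L^\perp$ form a system $E_6$, and fill $12$ of the planes.

There are thus $40\cdot12\cdot11$ triples $(K,L,L')$ of planes with $L\neq L'$ both orthogonal to $K$. This exceeds $3\cdot40\cdot39$. So some $L^\perp\cap L'^\perp$ with $L\neq L'$ contains at least four planes, hence at least $24$ roots.
\end{proof}

\begin{prop}\label{prop:E}
Let $W$ be irreducible and simply laced, and let $\gamma$ be elliptic. Suppose that $[1,\gamma]_W$ is a lattice, and that $U\in\cU(\gamma)$ differs from $W$. Then $(W,U)$ has type $(D_4,4A_1)$, $(E_6,3A_2)$ or $(E_8,2A_4)$.
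\end{prop}

\begin{proof}
In type A there is no such $U$. In type D, (K3) shows that $\gamma$ has at least four cycles, so Theorem \ref{thm:family} gives $(D_4,4A_1)$. For type E we use induction on the rank.

A reflection subgroup $D_4$ of $W$ is parabolic, since no simply laced root system of rank $4$ properly contains $D_4$. In it, the interval below an elliptic element with cycle lengths $(2,2)$ is not a lattice. So by (K2), $\gamma$ is a Coxeter element of $U$.

Delete one node of the diagram of $U$. This gives a coatom $\tau<\gamma$, with a shortest factorization that generates the subgroup $U'$ of the remaining diagram. The interval below $\tau$ is a lattice, so the induction hypothesis applies to the components of the maximal parabolic subgroup $W_\tau$. Hence $U'$ has the type of $W_\tau$, except that a component $E_6$ may be replaced by $3A_2$. The permitted types of $U'$ are therefore:
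\begin{center}
\begin{tabular}{c|l}
$E_6$ & $D_5$, \ $A_5$, \ $A_4+A_1$, \ $2A_2+A_1$\\ \hline
$E_7$ & $E_6$, \ $3A_2$, \ $D_6$, \ $A_6$, \ $D_5+A_1$, \ $A_5+A_1$, \ $A_4+A_2$, \ $A_3+A_2+A_1$\\ \hline
$E_8$ & $E_7$, \ $D_7$, \ $A_7$, \ $E_6+A_1$, \ $3A_2+A_1$, \ $D_5+A_2$,\\
 & $A_6+A_1$, \ $A_4+A_3$, \ $A_4+A_2+A_1$
\end{tabular}
\end{center}
Each $U$ in the next table has a deletion $U'$ which is not permitted.
\begin{center}
\begin{tabular}{c|l|l}
$W$ & $U$ & $U'$\\ \hline
$E_6$ & $A_5+A_1$ & $A_3+2A_1$\\ \hline
$E_7$ & $A_7$, \ $2A_3+A_1$ & $2A_3$\\
 & $D_6+A_1$ & $D_4+2A_1$\\
 & $D_4+3A_1$, \ $7A_1$ & $6A_1$\\ \hline
$E_8$ & $A_8$, \ $E_6+A_2$, \ $A_5+A_2+A_1$ & $A_5+A_2$\\
 & $D_8$, \ $E_7+A_1$, \ $D_6+2A_1$ & $D_6+A_1$\\
 & $A_7+A_1$, \ $D_5+A_3$, \ $2A_3+2A_1$ & $2A_3+A_1$\\
 & $2D_4$ & $D_4+3A_1$\\
 & $D_4+4A_1$, \ $8A_1$ & $7A_1$
\end{tabular}
\end{center}
Four entries of (K3) remain. Lemma \ref{lem:two} excludes two of them, and the other two are those in the statement.
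\end{proof}

\subsection{The remaining elements in types $F_4$ and $H_4$}

\begin{lemma}\label{lem:plane}
Let $W$ have rank $4$, let $\gamma$ be elliptic, and suppose that $[1,\gamma]_W$ is a lattice. Let $x,y$ be independent vectors such that $(1-\gamma)x$ and $(1-\gamma)y$ are multiples of roots $\alpha$ and $\beta$, and such that $\{x,y\}^\perp$ is spanned by roots. Then some $\theta\in W$ has $M(\theta)=\mathrm{span}(\alpha,\beta)$ and agrees with $\gamma$ on $x$ and $y$.
\end{lemma}

\begin{proof}
The coatoms $s_\alpha\gamma$ and $s_\beta\gamma$ have moved spaces $x^\perp$ and $y^\perp$. By (\ref{eq:meet}), their meet $\rho$ has length $2$ and fixes $x$ and $y$. Then $\theta=\gamma\rho^{-1}$ has length $2$ and agrees with $\gamma$ on $x,y$. In particular its moved space contains $\alpha$ and $\beta$.
\end{proof}

\begin{prop}\label{prop:FH}
Let $W$ be $F_4$ or $H_4$, and let $\gamma$ be elliptic but not quasi-Coxeter. If $[1,\gamma]_W$ is a lattice, then $\gamma$ is as in (4) or (5).
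\end{prop}

\begin{proof}
Take $U\in\cU(\gamma)$. If $U$ has type $2A_2$, $A_4$ or $2I_2(5)$, then (4) holds. If $\gamma\in B_4\subset F_4$ has cycle lengths $(2,1,1)$, then (5) holds. By (K3), the three cases below cover all other possibilities.

\vspace{6pt}

{\em Case 1.} $\gamma$ has cycle lengths $(3,1)$ or $(1,1,1,1)$ in $B_4\subset F_4$ or in $D_4\subset H_4$, or else $U\subset H_4$ has type $H_3+A_1$ or $4A_1$.

Then $-\gamma\in W$ is the identity or a plane rotation of order $3$ or $5$. So it lies in a parabolic subgroup of type $A_2$ or $I_2(5)$. Let $P$ be the plane fixed by that subgroup. The roots in $P$ form a system of the same type, because every such parabolic subgroup is conjugate to a factor of a subgroup $2A_2$ or $2I_2(5)$.

Now $\gamma=-1$ on $P$. Lemma \ref{lem:plane}, applied to two roots spanning $P$, gives $\theta\in W$ with $M(\theta)=P$ and $\theta=-1$ on $P$. This is impossible, since neither $A_2$ nor $I_2(5)$ contains $-1$.

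\vspace{6pt}

{\em Case 2.} $\gamma$ has cycle lengths $(2,2)$ in $D_4\subset H_4$.

We may assume that $\gamma$ acts by $e_1\mapsto e_2\mapsto-e_1$ and $e_3\mapsto e_4\mapsto-e_3$. Lemma \ref{lem:plane}, with $x=e_1$ and $y=e_2$, gives a plane rotation of order $4$ in $W$. But the rank $2$ parabolic subgroups of $H_4$ have types $2A_1$, $A_2$ and $I_2(5)$, and contain no such rotation.

\vspace{6pt}

{\em Case 3.} $\gamma$ has cycle lengths $(2,2)$ or $(4)$ in $B_4\subset F_4$.

For $(2,2)$ take $\gamma$ as in Case 2, and for $(4)$ take $e_1\mapsto e_2\mapsto e_3\mapsto e_4\mapsto-e_1$. Apply Lemma \ref{lem:plane} to the following data.
\begin{center}
\begin{tabular}{c|c|c|c|c|c}
 & $x$ & $y$ & $\alpha$ & $\beta$ & roots spanning $\{x,y\}^\perp$\\ \hline
$(2,2)$ & $(1,1,1,1)$ & $(-1,1,0,0)$ & $e_1+e_3$ & $e_2$ & $e_3-e_4$, \ $\frac12(1,1,-1,-1)$\\
$(4)$ & $(1,1,0,0)$ & $(-1,1,1,1)$ & $e_1-e_3$ & $e_2$ & $e_3-e_4$, \ $\frac12(1,-1,1,1)$
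\end{tabular}
\end{center}
In both rows $\alpha\perp\beta$, and the only roots in their span are $\pm\alpha,\pm\beta$. So $\theta=s_\alpha s_\beta$. Since $(1-\theta)y=(1-\gamma)y$ is a multiple of $\beta$, we get $y\perp\alpha$. This is false in both rows.
\end{proof}

This completes the proof of Theorem \ref{thm:cox}. In the five exceptional types, quasi-Coxeter elements are decided by (K1). The elements in (4) and (5) give lattices by Propositions \ref{prop:prime} and \ref{prop:F4}, and no other element does, by Propositions \ref{prop:E} and \ref{prop:FH}.

\end{document}
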